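# Necessary and sufficient conditions for scaling limits of the number of empty boxes in the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the number of empty boxes within the occupancy range of the Bernoulli sieve with $n$ balls. Iksanov, Marynych and Vatutin gave sufficient conditions for finite-dimensional convergence of $L_{\lfloor e^{ut}\rfloor}$ as $t\to\infty$. We give necessary and sufficient conditions. Without centering, we determine all limits under nondecreasing normalization and their domains of attraction. The list includes a family of beta laws not previously seen in this model. With centering, we settle the critical cases left open by those authors and disprove a conjecture of Iksanov.

## 1. Introduction

Let $W,W_1,W_2,\dots$ be i.i.d. with values in $(0,1)$. Put
$$\xi_k=-\log W_k,\qquad \eta_k=-\log(1-W_k),\qquad S_k=\xi_1+\dots+\xi_k,\quad S_0=0.$$
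The Bernoulli sieve [2] throws independent uniform points of $[0,1]$ ("balls") into the boxes $(e^{-S_k},e^{-S_{k-1}}]$, $k\ge1$. Let $L_n$ be the number of empty boxes preceding the last occupied box after $n$ balls, and let $\mathcal L(t)=L_{\lfloor e^t\rfloor}$. Write
$$\mu=E\xi,\qquad \bar F(t)=P(\xi>t),\qquad \bar G(t)=P(\eta>t),$$
$$m(t)=E(\xi\wedge t),\qquad w(t)=E(\eta\wedge t),\qquad r(t)=w(t)/m(t).$$
The class of functions regularly varying at infinity with index $\gamma$ is $RV_\gamma$. Convergence of processes indexed by $u>0$ always means convergence of finite-dimensional distributions. Geometric laws are supported on $\{0,1,\dots\}$.

### 1.1. Known results

For $0<\alpha<1$, let $\sigma$ be the subordinator with Laplace exponent $\Gamma(1-\alpha)z^\alpha$, and $\sigma^\leftarrow$ its inverse. Let $(t_i,y_i)$ be an independent Poisson process on $(0,\infty)^2$ with intensity $dt\,\theta\alpha y^{-\alpha-1}dy$. Set
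$$\mathsf R_{\alpha,\theta}(u)=\#\{i:\sigma(t_i)\le u<\sigma(t_i)+y_i\},\qquad
\mathsf W_{\alpha,\beta}(u)=\int_{[0,u]}(u-s)^{-\beta}\,d\sigma^\leftarrow(s).$$
For $0\le\beta<1$, let $V$ be the centered Gaussian process with $EV(u)V(u')=u'^{1-\beta}-(u'-u)^{1-\beta}$ for $u\le u'$.

Building on the one-dimensional results of [5, 6], Iksanov, Marynych and Vatutin [1, Theorems 1.2, 1.4, 1.5] proved the following.

**(A)** If $\bar F\in RV_{-\alpha}$, $0<\alpha<1$, and $\bar G\sim\theta\bar F$ with $0<\theta<\infty$, then $\mathcal L(ut)\Rightarrow\mathsf R_{\alpha,\theta}(u)$. The marginals of the limit are geometric with mean $\theta$.

**(B)** Let $\bar F\in RV_{-\alpha}$ and $\bar G\in RV_{-\beta}$, where $0<\alpha<1$ and $0\le\beta\le\alpha$. If $\bar G/\bar F$ is asymptotically equivalent to an unbounded nondecreasing function, then $\mathcal L(ut)\bar F(t)/\bar G(t)\Rightarrow\mathsf W_{\alpha,\beta}(u)$.

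**(C)** Let $\bar G\in RV_{-\beta}$, $0\le\beta<1$, and let $\xi$ be attracted to a stable law of index in $(1,2]$. There are two sources of fluctuation. If one dominates the other, then $\mathcal L(ut)-w(ut)/\mu$, normalized, converges to $V$ or to a fractional integral of a stable process.

Gnedin, Iksanov, Negadajlov and Rösler [3, Theorem 2.2] proved:

**(D)** If $E\xi+E\eta<\infty$ and $\xi$ is nonarithmetic, then $L_n$ converges in law to a nondegenerate variable $L_\infty$.

Later work concerns the closely related infinite-server queue and shot noise processes. Functional versions of parts of (B) and (C) for the queue are in [9] and [8]. Shot noise with slowly varying $\bar F$ is treated on a nonlinear time scale in [10].

The general theory of [7] excludes tail index one. In the critical case of (C), where neither source dominates, it requires $\xi$ and $\eta$ to be independent, which fails in the sieve. That case is posed as open in [1, 6, 7], even for one-dimensional distributions. All these theorems give sufficient conditions only.

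### 1.2. Limits without centering

Consider the following conditions.

- **(R1)** $m\in RV_{1-\alpha}$ and $w\in RV_{1-\beta}$ for some $0\le\beta\le\alpha\le1$.
- **(R2)** $r$ is asymptotically equivalent to a positive nondecreasing function. We then put $\theta=\lim r(t)\in(0,\infty]$.
- **(R3)** If $\alpha=1$ and $\theta=\infty$, then $m\circ w^{-1}\in RV_\lambda$ for some $\lambda\in[0,1]$.

Let $Y_0=1$, let $Y_1$ be standard exponential, and let
$$P(Y_\lambda>y)=\big(1-(1-\lambda)y\big)_+^{\lambda/(1-\lambda)},\qquad y\ge0,\quad 0<\lambda<1.$$

**Theorem 1.** *Let $W$ have any law, except that $\xi$ is assumed nonarithmetic when $E\xi+E\eta<\infty$. The following are equivalent.*

1. *For some positive nondecreasing $a$, the two-dimensional distributions of $\mathcal L(ut)/a(t)$ converge weakly, and the limits are not all concentrated at zero.*
2. *The same holds for all finite-dimensional distributions.*
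3. *Conditions (R1)–(R3) hold.*

*In this case $a\sim\mathrm{const}\cdot r$, and the limits are as follows. "Independent" refers to distinct values of $u$.*

| | $\theta<\infty$: limit of $\mathcal L(ut)$ | $\theta=\infty$: limit of $\mathcal L(ut)/r(t)$ |
|---|---|---|
| $\alpha=0$ | geometric with mean $\theta$, constant in $u$ | standard exponential, constant in $u$ |
| $0<\alpha<1$ | $\mathsf R_{\alpha,\theta}(u)$ | $\frac{1-\beta}{1-\alpha}\mathsf W_{\alpha,\beta}(u)$ |
| $\alpha=1,\ \mu=\infty$ | independent geometric with mean $\theta$ | $u^{1-\beta}$ times independent copies of $Y_\lambda$ |
| $\mu<\infty$ | independent copies of $L_\infty$ | $u^{1-\beta}$ |

Sufficiency in the second row is (A) and (B). Theorem 1 adds the other rows and proves that the list is complete and the conditions are necessary. In particular, the main theorem (A) of [1] takes the following final form.

**Corollary 2.** *Under the convention of Theorem 1, $\mathcal L(ut)$ has a nonzero finite-dimensional limit if and only if $m$ is regularly varying and $w\sim\theta m$ for some $\theta\in(0,\infty)$. The limit is $\mathsf R_{\alpha,\theta}$ if and only if the hypothesis of (A) holds.*

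One-dimensional convergence would not suffice in Theorem 1. Indeed, $L_n$ is geometric with mean $1$ for every $n\ge1$ whenever $W$ and $1-W$ have the same law [4, Proposition 7.1].

The tails $\bar F$ and $\bar G$ can be prescribed separately, since they describe $W$ near $0$ and near $1$. For example, if $\bar F(x)\sim1/x$ and $\bar G(x)\sim(\log x)/x$, then $\lambda=1/2$ and
$$L_n/\log\log n\Rightarrow\mathrm{Uniform}[0,1].$$

### 1.3. Limits with centering

Assume $\mu<\infty$ and $\bar G\in RV_{-\beta}$ with $0\le\beta<1$. Define $q>0$ by
$$q(t)^2=\frac{w(t)}\mu\sim\frac{t\bar G(t)}{(1-\beta)\mu}.$$
Let $a$ be a positive regularly varying function, and $\mathcal N$ an independent standard normal variable. Put
$$X_t=\frac{\bar G(t)}{\mu a(t)}\sum_{1\le k\le t/\mu}(\mu-\xi_k),\qquad
T_t=X_t+\sqrt{1-\beta}\,\frac{q(t)}{a(t)}\,\mathcal N.$$

**Theorem 3.** *With no further assumption on $\xi$, the following are equivalent.*

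1. *$(\mathcal L(t)-q(t)^2)/a(t)$ has a nondegenerate limit law.*
2. *$T_t$ has a nondegenerate limit law.*
3. *$(\mathcal L(ut)-q(ut)^2)/a(t)\Rightarrow Y(u)$ with $Y(1)$ nondegenerate.*

*In this case*
$$Y(u)=pV(u)+\int_0^u(u-s)^{-\beta}\,dX(s),\tag{1}$$
*where $X$ is a Lévy process independent of $V$, and $(p,X(1))$ is any subsequential limit of $(q(t)/a(t),X_t)$. If $\beta>0$, this limit is unique, and $X$ is zero or strictly stable with index in $(1,2)$.*

By convergence of types, any measurable $a$ satisfying statement 3 is regularly varying.

**Corollary 4.**

*(a) (The critical cases.) Suppose $(n\mu-S_n)/c_*(n)\Rightarrow\mathcal S(1)$, where $\mathcal S$ is a stable Lévy process of index $\alpha_*\in(1,2]$ and $c_*\in RV_{1/\alpha_*}$. Suppose $\bar G(t)c_*(t)^2/t\to d\in(0,\infty)$, so that $\beta=2/\alpha_*-1$. Then, with $V$ and $\mathcal S$ independent,*
$$\frac{\mathcal L(ut)-q(ut)^2}{q(t)}\Rightarrow V(u)+\frac{\sqrt{(1-\beta)d}}{\mu^{1/2+1/\alpha_*}}\int_0^u(u-s)^{-\beta}\,d\mathcal S(s).$$

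*(b) $(\mathcal L(t)-q(t)^2)/q(t)\Rightarrow\mathcal N$ if and only if $\sqrt{\bar G(n)/n}\,(S_n-n\mu)\to0$ in probability. The finite-dimensional limit is then $V$.*

Iksanov [6, Section 1] conjectured that, for $\mu<\infty$, a certain list of conditions is necessary and sufficient for a centered limit law. Every condition on that list puts $\xi$ in a stable domain of attraction. Part (b) disproves necessity.

To see this, take $\bar G(x)=x^{-1/2}$ for large $x$. Let the large values of $\xi$ be powers of two, with $P(\xi=2^j)=2^{-7j/4}$. Then $\xi$ is in no domain of attraction. However, $E\xi^{3/2}<\infty$, so $S_n-n\mu=o(n^{2/3})$ by the Marcinkiewicz–Zygmund law, and (b) applies.

**Scope and methods.** Theorem 1 does not cover nonmonotone normalizations, or the arithmetic case with both means finite. Theorem 3 keeps the centering and the hypothesis on $\bar G$ from (C). Deriving regular variation from moments follows the idea of Darling and Kac [13]. Lemma 5 is modeled on Erickson's uniform limit law for the age of a renewal process [12].

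## 2. Preliminaries

Let $\mathcal F_n$ be generated by $W_1,\dots,W_n$. Put $\nu(t)=\#\{k\ge0:S_k\le t\}$ and $U(\cdot)=\sum_{k\ge0}P(S_k\in\cdot)$. The stopping time $\nu(t)$ has all moments, and $U(I)\le C(1+|I|)$ for intervals $I$. Constants $C$ may change from line to line. Define
$$I_k(t)=1\{S_k\le t<S_k+\eta_{k+1}\},\qquad Z(t)=\sum_{k\ge0}I_k(t),$$
and set $w=0$ on $(-\infty,0]$. For a stopping time $\tau$, on $\{\tau<\infty\}$,
$$Z(t)=\sum_{k<\tau}I_k(t)+Z^{(\tau)}(t-S_\tau),\tag{2}$$
where $Z^{(\tau)}$ is a copy of $Z$ independent of $\mathcal F_\tau$. Since $\xi\le(1-W)/W$ and $\eta\le W/(1-W)$,
$$\xi\eta\le1.\tag{3}$$

Besides (A), (B) and (D), we quote two results.

**(P1)** [1, Lemmas 2.1–2.3] As $t\to\infty$, $\mathcal L(t)-Z(t)$ is bounded in probability. It tends to zero in probability if $\mu=\infty$.

**(P2)** If $m\in RV_0$, there is $d>0$ with $U((y-d,y])\sim d/m(y)$. In the arithmetic case $d$ is the span. For $\mu<\infty$ this is Blackwell's theorem. For $\mu=\infty$ it is due to Uchiyama [11, Corollary 2 and the statement following it]. Summation gives $U([0,t])\sim t/m(t)$.

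We also use standard facts on regular variation [14] and the classical convergence criteria for triangular arrays [16].

## 3. Moments when $m$ is slowly varying

Put $h_\ell(t)=E\binom{Z(t)}\ell$ for $\ell\ge1$.

**Lemma 5.** *Suppose $m\in RV_0$, $w(t)\to\infty$, and $r\sim r_*$ with $r_*$ positive and nondecreasing on $[0,\infty)$. Let $\rho=r_*\circ w^{-1}$. Then $h_1\sim r$. If $h_\ell\sim c_\ell r^\ell$ with $c_\ell>0$, then*
$$\frac{h_{\ell+1}(t)}{r(t)^{\ell+1}}=c_\ell\int_0^1\left(\frac{\rho(vw(t))}{\rho(w(t))}\right)^\ell dv+o(1).\tag{4}$$

*Proof.* For each $\varepsilon>0$ and all large $t$,
$$\big|m(t)U((t-x,t])-x\wedge t\big|\le\varepsilon(x\wedge t)+C\qquad(x\ge0).\tag{5}$$
Indeed, fix a small $\delta>0$. For $x\le(1-\delta)t$, approximate $(t-x,t]$ from inside and outside by unions of intervals of length $d$. Then use (P2) and the uniform convergence $m(y)/m(t)\to1$ on $[\delta t/2,t]$. For larger $x$, bound the measure between $U((\delta t,t])$ and $U([0,t])$.

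Define
$$g_t(x)=\sum_kP(I_k(t)=1,\ t-S_k<x)=E\,U((t-\eta\wedge x,t]).$$
By (5), $m(t)g_t(x)=w(x\wedge t)+o(w(t))$ uniformly in $x\in[0,\infty]$. Taking $x=\infty$ gives $h_1\sim r$.

Now let
$$Q_t(B)=\sum_kP(I_k(t)=1,\ t-S_{k+1}\in B).$$
This is a measure of mass $h_1(t)$ on $(-\infty,t]$. Counting subsets of $\{k:I_k(t)=1\}$ by their least element and using (2),
$$h_{\ell+1}(t)=\int h_\ell(x)\,Q_t(dx).\tag{6}$$

Let $x\ge0$. If $I_k(t)=1$ and $t-S_k\ge x+1$, then $\eta_{k+1}>1$, so $\xi_{k+1}<1$ by (3). Hence $g_t(x)\le Q_t((-\infty,x))\le g_t(x+1)$, and therefore
$$Q_t((-\infty,x))/h_1(t)=w(x)/w(t)+o(1)\quad\text{uniformly in }x\in[0,t].\tag{7}$$

In particular $Q_t((-\infty,K])=o(r(t))$ for fixed $K$. Since $h_\ell$ is bounded on $(-\infty,K]$, we may replace $h_\ell(x)$ in (6) by $c_\ell r_*(x\vee0)^\ell$, with error $o(r(t)^{\ell+1})$.

By (7), the distribution function of $w(x)/w(t)$ under $Q_t/h_1(t)$ converges uniformly to the uniform one. The integrand in (4) is nondecreasing in $v$ with values in $[0,1]$. This proves (4). ∎

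## 4. Proof of Theorem 1: necessity

Assume statement 1, and write $(Y(u),Y(v))$ for the two-dimensional limits. Replacing $a(t)$ by $a(t/u_0)$ if necessary, we may assume $P(Y(1)>0)>0$.

**Step 1: moments converge.** By (P1), $Z(t)/a(t)$ is tight. Choose $K$ with $P(Z(s)\ge Ka(s))\le1/2$ for all $s\ge0$. Fix $t$ and put $k=\lceil Ka(t)\rceil$. Since $a$ is nondecreasing, $P(Z(s)\ge k)\le1/2$ for all $s\le t$.

Apply (2) at the first $\tau$ with $\sum_{i<\tau}I_i(s)=k$. By induction on $j$,
$$P(Z(s)\ge jk)\le2^{-j}\qquad(s\le t).$$
Consequently,
$$EZ(t)^\ell\le C_\ell\,a(t)^\ell\qquad(t\ge0,\ \ell\ge1).\tag{8}$$

Put $\Phi(s)=E(1-e^{-s\xi})$, $\Psi(s)=E(1-e^{-s\eta})$, and
$$J(s)=s\int_0^\infty e^{-st}Z(t)\,dt=\sum_{k\ge0}e^{-sS_k}(1-e^{-s\eta_{k+1}}),\qquad
M(s)=EJ(s)=\frac{\Psi(s)}{\Phi(s)}.$$

Suppose first that $a$ is bounded and $\mu<\infty$. Then $M$ is bounded by (8), while $M(s)\to E\eta/\mu$ as $s\downarrow0$. So $E\eta<\infty$, conditions (R1)–(R3) hold, and $a\sim\mathrm{const}\cdot r$.

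In all other cases, (P1) shows that $Z(ut)/a(t)$ has the same limits as $\mathcal L(ut)/a(t)$. Comparing $Z(ut)/a(t)$ with $Z(ut)/a(ut)$ shows that $a(ut)/a(t)$ has a finite limit for every $u$. Thus $a\in RV_\gamma$ for some $\gamma\ge0$.

By (8), the first and mixed second moments of $Z(ut)/a(t)$ converge. Also $a(ut)/a(t)\le C(1+u)^{\gamma+1}$ for large $t$. Dominated convergence now gives, as $s\downarrow0$,
$$M(s)\sim\Gamma(1+\gamma)\,EY(1)\,a(1/s),\tag{9}$$
and shows that
$$\frac{EJ(s)J(js)}{M(s)M(js)}\quad\text{converges for every }j\in\mathbb N.\tag{10}$$
In particular $\vartheta=\lim_{s\downarrow0}M(s)$ exists in $(0,\infty]$.

**Step 2: regular variation.** We have $J(s)=1-e^{-s\eta_1}+e^{-s\xi_1}J'(s)$, where $J'$ is a copy of $J$ independent of $W_1$. Multiplying the identities at $s$ and $s'=js$ and taking expectations,
$$\begin{aligned}\Phi(s+s')\,EJ(s)J(s')={}&E[(1-e^{-s\eta})(1-e^{-s'\eta})]\\
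&+M(s')E[(1-e^{-s\eta})e^{-s'\xi}]+M(s)E[(1-e^{-s'\eta})e^{-s\xi}].\end{aligned}$$

By (3), the last two expectations differ from $\Psi(s)$ and $\Psi(s')$ by at most $ss'=o(\Psi(s))$. The first expectation on the right equals $\Psi(s)+\Psi(s')-\Psi(s+s')$ and is at most $\Psi(s)$. Put
$$D_j(s)=\frac{\Phi(s)+\Phi(js)}{\Phi((j+1)s)}\in[1,2].$$
Using the equality when $\vartheta<\infty$ and the bound when $\vartheta=\infty$, we obtain
$$\frac{EJ(s)J(js)}{M(s)M(js)}=D_j(s)+\frac{D_j(s)-1}{\vartheta}+o(1).\tag{11}$$

By (10), each $D_j(s)$ converges. By induction, $\Phi(js)/\Phi(s)$ has a limit in $[1,j]$ for every integer $j\ge1$. Hence $\Phi(xs)/\Phi(s)$ converges for every positive rational $x$. Since $\Phi$ is monotone, it is regularly varying at zero with an index $\alpha\in[0,1]$ [15, VIII.8].

By (9), $\Psi=M\Phi$ is regularly varying at zero with index $\beta=\alpha-\gamma$. Here $\beta\ge0$ because $\Psi$ is increasing. The Laplace–Stieltjes transforms of $m$ and $w$ are $\Phi(s)/s$ and $\Psi(s)/s$. Karamata's Tauberian theorem gives
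$$m(t)\sim\frac{t\Phi(1/t)}{\Gamma(2-\alpha)},\qquad w(t)\sim\frac{t\Psi(1/t)}{\Gamma(2-\beta)}.$$
This proves (R1). Together with (9) it gives $r\sim\mathrm{const}\cdot a$, and hence (R2). It also shows that $\vartheta=\theta$.

**Step 3: condition (R3).** Let $\alpha=1$ and $\theta=\infty$. By Step 1, $h_2(t)/r(t)^2$ has a finite positive limit. By Lemma 5 with $\ell=1$, so does
$$\frac1{y\rho(y)}\int_0^y\rho(x)\,dx\qquad\text{as }y\to\infty.$$
The converse half of Karamata's theorem [14, Theorem 1.6.1] shows that $\rho$ is regularly varying. Call its index $1-\lambda$. Since $m(w^{-1}(y))\sim y/\rho(y)$, we have $m\circ w^{-1}\in RV_\lambda$. Both $\rho$ and $m\circ w^{-1}$ are nondecreasing, so $\lambda\in[0,1]$. ∎

## 5. Proof of Theorem 1: sufficiency

Assume (R1)–(R3). If $\alpha<1$, the monotone density theorem gives
$$\bar F(t)\sim(1-\alpha)m(t)/t,\qquad\bar G(t)\sim(1-\beta)w(t)/t.\tag{12}$$
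The case $0<\alpha<1$ therefore follows from (A) and (B). Three cases remain. In the first two, (P1) allows us to replace $\mathcal L$ by $Z$.

**Case 1: $\alpha=0$.** Both tails are slowly varying, and $r\sim\bar G/\bar F$. Let $N=\min\{k\ge0:\xi_{k+1}>t\}$. By (12),
$$ES_N=\frac{m(t)-t\bar F(t)}{\bar F(t)}=o(t).$$
Also $\xi_{N+1}/t\to\infty$ in probability. Put $B_t(x)=\#\{k\le N:\eta_{k+1}>xt\}$. With probability tending to one,
$$B_t(u)\le Z(ut)\le B_t(u/2).$$
By Wald's identity,
$$E|B_t(x)-B_t(1)|=|\bar G(xt)-\bar G(t)|/\bar F(t)=o(r(t)).$$
Thus $Z(ut)=B_t(1)+o_P(r(t))$ for every $u$.

For $t\ge1$ the events $\{\xi>t\}$ and $\{\eta>t\}$ are disjoint by (3). So $B_t(1)$ is exactly geometric with mean $\bar G(t)/\bar F(t)$. This gives the first row of the table.

**Case 2: $\alpha=1$ and $w(t)\to\infty$.** If $\theta<\infty$, put $\lambda=1$. Then $\rho\in RV_{1-\lambda}$ whether or not $\theta$ is finite. By Lemma 5 and induction,
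$$\frac{h_\ell(t)}{r(t)^\ell}\to c_\ell=\prod_{j=0}^{\ell-1}\frac1{1+j(1-\lambda)}.$$

If $\theta<\infty$, the limits $\theta^\ell$ of $h_\ell$ are the binomial moments of the geometric law with mean $\theta$. If $\theta=\infty$, then $E(Z(t)/r(t))^\ell\to\ell!\,c_\ell=EY_\lambda^\ell$. These laws are determined by their moments, so the one-dimensional distributions converge.

If $\lambda=0$, which includes the case $\mu<\infty$, then $Z(ut)/r(t)\to u^{1-\beta}$ in probability, and we are done.

If $\lambda>0$, then $\beta=1$, since otherwise $m\circ w^{-1}$ would be slowly varying. Slow variation of $m$ and $w$ gives $t\bar F(t)=o(m(t))$ and $t\bar G(t)=o(w(t))$. Fix $0<v<u$ and put $\tau=\nu(vt)$. Since $U([0,vt])\sim vt/m(t)$,
$$E\sum_{k<\tau}I_k(ut)\le U([0,vt])\,\bar G((u-v)t)=o(r(t)),$$
$$P(S_\tau>(v+\varepsilon)t)\le U([0,vt])\,\bar F(\varepsilon t)\to0\qquad(\varepsilon>0).$$
By (2), $Z(ut)=Z^{(\tau)}(ut-S_\tau)+o_P(r(t))$, and $(ut-S_\tau)/t\to u-v$ in probability.

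As $r$ is slowly varying, the conditional law of $Z^{(\tau)}(ut-S_\tau)/r(t)$ given $\mathcal F_\tau$ converges in probability to the one-dimensional limit. All $Z(s)$ with $s\le vt$ are $\mathcal F_\tau$-measurable. Asymptotic independence follows by induction on the number of time points.

**Case 3: $w$ is bounded.** By (R2), both means are finite. Fix $0<u'<v<u$, and put $n=\lfloor e^{ut}\rfloor$, $\tau=\nu(vt)$ and $\varepsilon=(u-v)/2$.

With probability at least $1-e^{(u'-v)t}$, the first $\lfloor e^{u't}\rfloor$ balls all lie in boxes $1,\dots,\tau$. Box $k+1$ has length $e^{-S_k-\eta_{k+1}}$. So the expected number of boxes among $1,\dots,\tau$ missed by $n$ balls is at most
$$U([0,vt])\Big(\bar G(\varepsilon t)+\exp\big(-ne^{-(v+\varepsilon)t}\big)\Big)\to0.$$

Condition on $\mathcal F_\tau$ and on which of the $n$ balls fall in each of these boxes. The remaining $N$ balls form a new Bernoulli sieve. Moreover $N\to\infty$ in probability, since $S_\tau/t\to v$.

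With probability tending to one, the conditioning determines $\mathcal L(s)$ for all $s\le u't$, and $L_n$ equals the number of empty boxes of the new sieve. Now (D) and induction give independent copies of $L_\infty$.

This proves $3\Rightarrow2$. The implication $2\Rightarrow1$ is trivial. ∎

**Proof of Corollary 2.** The first assertion is Theorem 1 with $a\equiv1$.

For the second, we check that the limit identifies the parameters. When $\mu=\infty$ and $a\equiv1$, relations (9) and (11) with $j=1$ give
$$EY(1)=\theta,\qquad\int_0^\infty\!\!\int_0^\infty e^{-u-v}\operatorname{Cov}(Y(u),Y(v))\,du\,dv=\theta(1+\theta)(2^{1-\alpha}-1).$$
So the limit determines $\theta$ and $\alpha$. The formula also shows that $\mathsf R_{\alpha,\theta}$ does not have independent values, so it cannot arise when $\mu<\infty$. Finally, (12) gives the hypothesis of (A). ∎

## 6. Two lemmas for the centered case

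From now on $\mu<\infty$ and $\bar G\in RV_{-\beta}$, $0\le\beta<1$. Let $\Delta(t)=Z(t)-w(t)/\mu$. For $0<v<u$ and $n=\lfloor vt/\mu\rfloor$, identity (2) becomes
$$\Delta(ut)=A_t(u,v)+\Delta^{(n)}(ut-S_n),\tag{13}$$
where $\Delta^{(n)}$ is a copy of $\Delta$ independent of $\mathcal F_n$, and
$$A_t(u,v)=\sum_{k<n}I_k(ut)-\frac{w(ut)-w(ut-S_n)}\mu.$$
Let $V(u,v)$ be the centered Gaussian field with
$$EV(u,v)V(u',v')=(1-\beta)\int_0^{v\wedge v'}\big((u\vee u')-s\big)^{-\beta}ds.$$
As $v\uparrow u$, its covariance tends to that of $V$.

**Lemma 6.** *Let $b=b(t)>0$ and $x_k=\bar G(t)(\mu-\xi_k)/(\mu b)$. Suppose that, along a sequence $t\to\infty$, we have $q/b\to p<\infty$ and $\sum_{k\le t/\mu}x_k\Rightarrow X(1)$. Then, along this sequence and jointly for finitely many pairs $(u,v)$,*
$$\frac{A_t(u,v)}b\Rightarrow pV(u,v)+\int_0^v(u-s)^{-\beta}\,dX(s),$$
*where $X$ is a Lévy process independent of the Gaussian field.*

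*Proof.* Since $\bar G(t)/b\to0$, the array $(x_k)$ is infinitesimal. So $X(1)$ is infinitely divisible; write $Ee^{izX(1)}=e^{\kappa(z)}$. The convergence criteria give, for fixed $\delta,K>0$,
$$t\,\big|E[x_1;|x_1|\le1]\big|+t\,E[x_1^2\wedge1]=O(1),\qquad
\sum_{k\le Kt}|x_k|1\{|x_k|>\delta\}=O_P(1).\tag{14}$$

*Reduction to independent summands.* By the law of large numbers, choose $\varepsilon_t\to0$ so that the events $\Omega_k=\{|S_k-k\mu|\le\varepsilon_tt\}$, $k\le n$, all hold with probability tending to one. Put $f_k=(u-k\mu/t)^{-\beta}$. By the uniform convergence theorem, there is $\delta_t\to0$ such that
$$\left|\frac{\bar G(ut-y)}{\bar G(t)}-f_k\right|\le\delta_t\qquad(k\le n,\ |y-k\mu|\le\varepsilon_tt+\mu).\tag{15}$$
On $\bigcap_{k\le n}\Omega_k$, for large $t$, we have $A_t(u,v)=A_1+A_2-A_3$, where
$$A_1=\sum_{k<n}\big(1\{\eta_{k+1}>ut-S_k\}-\bar G(ut-S_k)\big),$$
$$A_2=\sum_{k<n}\bar G(ut-S_k)\Big(1-\frac{\xi_{k+1}}\mu\Big),$$
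$$A_3=\frac1\mu\sum_{k<n}\int_{S_k}^{S_{k+1}}\big(\bar G(ut-y)-\bar G(ut-S_k)\big)\,dy.$$

In $A_1$, replace $S_k$ by $k\mu$. The changes in the summands, multiplied by $1_{\Omega_k}$, are martingale differences. By (15), their conditional variances are at most $2\delta_t\bar G(t)$. The total change is therefore $o_P(q)$.

Next, $A_2/b=\sum_{k<n}(f_k+e_k)x_{k+1}$, where
$$e_k=\big(\bar G(ut-S_k)/\bar G(t)-f_k\big)1_{\Omega_k}$$
is $\mathcal F_k$-measurable and $|e_k|\le\delta_t$. By (14), $\sum e_kx_{k+1}1\{|x_{k+1}|\le1\}$ has $L^1$ norm $O(\delta_t)$. The remaining terms of $\sum e_kx_{k+1}$ contribute $O_P(\delta_t)$.

For $A_3$, let $d_k=(\bar G(ut-S_{k+1})-\bar G(ut-S_k))/\bar G(t)$. By (15), $0\le d_k\le2\delta_t$, and by telescoping, $\sum d_k\le C$. For every $\delta>0$,
$$0\le\frac{A_3}b\le\sum_{k<n}d_k\Big(\frac{\bar G(t)}b+|x_{k+1}|\Big)
\le C\Big(\frac{\bar G(t)}b+\delta\Big)+2\delta_t\sum_{k\le n}|x_k|1\{|x_k|>\delta\}.$$
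So $A_3/b\to0$ in probability. Altogether,
$$\frac{A_t(u,v)}b=\frac qb\,V_t(u,v)+\sum_{k<n}f_kx_{k+1}+o_P(1),$$
where
$$V_t(u,v)=\frac1q\sum_{k<n}\big(1\{\eta_{k+1}>ut-k\mu\}-\bar G(ut-k\mu)\big).$$

*Separate convergence.* The summands of $V_t$ are independent and bounded by $1/q\to0$. Up to $O(\bar G(t))$, the covariance of $V_t(u,v)$ and $V_t(u',v')$ is
$$q^{-2}\sum_{k<n\wedge n'}\bar G\big((u\vee u')t-k\mu\big),\qquad n'=\lfloor v't/\mu\rfloor.$$
This converges to $EV(u,v)V(u',v')$. By Lindeberg's theorem, $V_t(u,v)\Rightarrow V(u,v)$ jointly.

Also $(t/\mu)(Ee^{izx_1}-1)\to\kappa(z)$ locally uniformly. Riemann sums for the characteristic exponents then give $\sum f_kx_{k+1}\Rightarrow\int_0^v(u-s)^{-\beta}dX(s)$ jointly.

*Independence.* Take a finite linear combination from each of the two families, and let $\varepsilon$ be the smallest $u-v$ involved. Up to deterministic constants, their $k$th summands are functions $y_k,z_k$ of $W_{k+1}$ with
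$$|y_k|\le\frac Cq1\{\eta_{k+1}>\varepsilon t\},\qquad|z_k|\le\frac{C\bar G(t)}b\,\xi_{k+1}.$$
We have $|Ee^{i(y+z)}-Ee^{iy}Ee^{iz}|\le E|yz|+E|y|E|z|$, and there are $O(t)$ summands. So the joint characteristic function differs from the product of the marginal ones by at most
$$C\,\frac{t\bar G(t)}{qb}\Big(E[\xi;\eta>\varepsilon t]+\mu\bar G(\varepsilon t)\Big).$$
The prefactor is $O(q/b)=O(1)$. The bracket tends to zero because $E\xi<\infty$. ∎

**Lemma 7.** *Let $a\in RV_\gamma$, $c=a/\bar G$ and $H=\gamma+\beta$. Suppose $q=O(a)$, $X_t$ is tight as $t\to\infty$, and $H<1$. Then $E|\Delta(t)|=O(a(t))$. If $\beta>0$, no subsequential limit of $X_t$ has a Gaussian component.*

*Proof.* From $q=O(a)$ we get
$$\gamma\ge(1-\beta)/2>0,\qquad H\ge(1+\beta)/2,\qquad t/c(t)^2=O(\bar G(t))\to0.$$
Applying (14) along convergent subsequences gives $tE[\xi^2\wedge c(t)^2]=O(c(t)^2)$. In particular $\bar F(c(t))=O(1/t)$. Hence $\bar F=O(1/c^\leftarrow)$, where $c^\leftarrow\in RV_{1/H}$ is an asymptotic inverse of $c$. Since $1/H>1$, Karamata's theorem gives $E[\xi;\xi>c(t)]=O(c(t)/t)$. Therefore
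$$t\,E\big[\xi\,(\xi\wedge c(t))\big]=O(c(t)^2).\tag{16}$$

If $\beta>0$, then $1/H<2$, and Karamata's theorem also gives
$$\limsup_{t\to\infty}\frac{t\,E[\xi^2;\xi\le\delta c(t)]}{c(t)^2}\le C\delta^{2-1/H}.$$
Letting $\delta\downarrow0$ shows that the Gaussian component vanishes.

We next show that, for a large fixed $x_0$,
$$E|\nu(t)-\nu(t-x)-x/\mu|\le Cc(x)\qquad(x_0\le x\le t).\tag{17}$$
Write $c=c(x)$. Since $H<1$, we may assume $1\le c\le x$. Let $N=\nu(t)-\nu(t-x)$, so that $EN\le Cx$, and let
$$\Sigma=\sum_k\xi_{k+1}1\{t-x<S_k\le t\}.$$
Truncating the martingale $\Sigma-\mu N$ at level $c$ and using (16),
$$E|\Sigma-\mu N|\le\big(EN\cdot E[\xi^2;\xi\le c]\big)^{1/2}+2EN\cdot E[\xi;\xi>c]\le Cc.$$

Moreover $|\Sigma-x|\le O_1+O_2$. Here $O_1=x\wedge\xi_{\nu(t-x)}$ accounts for the step that crosses $t-x$, and $O_2$ is the longest step counted in $\Sigma$, or zero if there is none. Again by (16),
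$$EO_1\le CE[(1+\xi)(\xi\wedge x)]\le C+C\frac xcE[\xi(\xi\wedge c)]\le Cc,$$
$$EO_2\le c+EN\cdot E[\xi;\xi>c]\le Cc.$$
This proves (17). For $x<x_0$ its left side is bounded.

Finally, let
$$\Lambda(t)=\sum_k\bar G(t-S_k)1\{S_k\le t\}=\int\big(\nu(t)-\nu(t-x)\big)\,P(\eta\in dx).$$
Recall that $w(t)=\int(x\wedge t)P(\eta\in dx)$. Apply (17) on dyadic ranges of $x\le t$, and use its case $x=t$ on the range $x>t$. Since $c\bar G=a\in RV_\gamma$ with $\gamma>0$,
$$E|\Lambda(t)-w(t)/\mu|\le C+C\sum_{x_0\le2^j\le t}a(2^j)+Ca(t)=O(a(t)).$$
The difference $Z(t)-\Lambda(t)$ is a sum of martingale differences. Its second moment is at most $E\Lambda(t)=q(t)^2+O(a(t))=O(a(t)^2)$. ∎

## 7. Proof of Theorem 3 and Corollary 4

Let $a\in RV_\gamma$, $c=a/\bar G$ and $H=\gamma+\beta$. The implication $3\Rightarrow1$ is trivial.

**Proof of $2\Rightarrow3$ and of (1).** Since $T_t$ is tight and $\mathcal N$ is independent of $X_t$, the ratio $q/a$ is bounded. Hence $X_t$ is tight, and $\gamma>0$.

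We claim that $H<1$. Otherwise $\gamma\ge1-\beta$, so $q/a\to0$ and $X_t$ converges to a nondegenerate $X(1)$. Splitting the sum defining $X_{kt}$ into $k$ blocks gives
$$X(k)\overset d=k^HX(1)\qquad(k\in\mathbb N).\tag{18}$$
If $H>1$, the law of large numbers forces $X=0$. If $H=1$, then $X$ is strictly $1$-stable, so its Lévy measure is symmetric. It has no positive jumps, since the summands of $X_t$ are at most $1/c(t)\to0$. So $X(1)$ is degenerate in both cases, a contradiction. Thus Lemma 7 applies.

Consider a subsequential limit $(p,X(1))$ of $(q/a,X_t)$.

If $\beta>0$, then $X$ has no Gaussian component. The limit law of $T_t$ therefore determines $p$ and the law of $X$. Hence $X_t$ converges and (18) holds. So $X$ is zero or strictly stable with index $1/H\in(1,2)$. The integral in (1) converges at $s=u$ because $\beta<H$.

If $\beta=0$, then (1) is the Lévy process whose value at time one has the limit law of $T_t$.

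In both cases the law of (1) does not depend on the subsequence. It suffices to prove convergence along a subsequence on which $(q/a,X_t)$ converges.

Use (13) with $v=u-\varepsilon$. Lemma 6 with $b=a$ gives the joint limit of the terms $A_t(u,u-\varepsilon)/a(t)$. As $\varepsilon\downarrow0$, that limit converges to (1). For the remainder, $(ut-S_n)/t\to\varepsilon$ in probability, and $\Delta^{(n)}$ is independent of $S_n$. By Lemma 7,
$$\limsup_{t\to\infty}P\big(|\Delta^{(n)}(ut-S_n)|>\delta a(t)\big)\le C\varepsilon^\gamma/\delta\qquad(\delta>0).$$
Letting $\varepsilon\downarrow0$ proves $\Delta(ut)/a(t)\Rightarrow Y(u)$. Since $a\to\infty$, (P1) transfers this to $\mathcal L$. Finally, $Y(1)$ is nondegenerate because $p>0$ or $X(1)$ is nondegenerate.

**Proof of $1\Rightarrow2$.** Let $\varphi$ be the characteristic function of the limit in statement 1. The variable $\zeta=\xi-\mu$ is nondegenerate, because $\eta$ is unbounded. Define $c_0=c_0(t)\to\infty$ by
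$$t\,E\min\big(\zeta^2/c_0^2,\ |\zeta|/c_0\big)=1.$$
Truncation at $c_0$ shows that $c_0^{-1}\sum_{k\le t/\mu}(\xi_k-\mu)$ is bounded in $L^1$.

This normalized sum does not tend to zero in probability along any sequence. If it did, the degenerate convergence criterion would give
$$tE[\zeta^2;|\zeta|\le c_0]/c_0^2\to0,\qquad tE[\zeta;|\zeta|\le c_0]/c_0\to0.$$
Since $E\zeta=0$ and $\zeta>-\mu$, the second expression equals $-tE[|\zeta|;|\zeta|>c_0]/c_0$ for large $t$. This contradicts the definition of $c_0$.

Put $b=a+q+\bar Gc_0$. Every sequence $t\to\infty$ has a subsequence along which
$$a/b\to\omega,\qquad q/b\to p,\qquad(a/b)X_t\Rightarrow X(1).$$
By the previous paragraph, $\omega$, $p$ and $X$ are not all zero. Let $\kappa$ be the characteristic exponent of $X$.

Apply (13) with $u=1$ and divide by $b\to\infty$. The limit of $A_t(1,v)/b$ is given by Lemma 6. The limits of the two $\Delta$ terms are given by statement 1 and (P1), since $S_n/t\to v$ and $a\in RV_\gamma$. Conditioning on $\mathcal F_n$, we obtain, for all real $z$ and $0<v<1$,
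$$\varphi(\omega z)=\varphi\big(\omega(1-v)^\gamma z\big)\exp\int_0^v\Big[\kappa\big(z(1-s)^{-\beta}\big)-\tfrac12(1-\beta)p^2z^2(1-s)^{-\beta}\Big]ds.\tag{19}$$

Suppose $\omega=0$. By continuity, the integral in (19) vanishes for all $v$. Differentiating at $v=0$ gives $\kappa(z)=\frac12(1-\beta)p^2z^2$. Since $\operatorname{Re}\kappa\le0$, we get $p=0$ and $X=0$, a contradiction.

Hence $b=O(a)$. It follows that $q=O(a)$, that $\gamma>0$, and that $X_t$ is tight.

We may now use Lemma 6 with $b=a$. Then (19) holds with $\omega=1$ for every subsequential limit $(p,X(1))$ of $(q/a,X_t)$. Taking $v$ near $1$ shows that $\varphi$ has no zeros. The continuous logarithm of $v\mapsto\varphi(z)/\varphi((1-v)^\gamma z)$ has right derivative
$$\kappa(z)-\tfrac12(1-\beta)p^2z^2$$
at $v=0$. This expression is therefore the same for all subsequences. It is the characteristic exponent of the corresponding limit of $T_t$, so $T_t$ converges in law.

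If that limit were degenerate, then $p=0$ and $\operatorname{Re}\kappa=0$. By (19), $|\varphi(z)|=|\varphi((1-v)^\gamma z)|\to1$ as $v\uparrow1$, contradicting statement 1. ∎

**Proof of Corollary 4.** Take $a=q$, so that $p=1$.

In (a), $(\bar G(t)c_*(t)/q(t))^2\to(1-\beta)\mu d$. Hence
$$X_t\Rightarrow\sqrt{(1-\beta)d}\;\mu^{-1/2-1/\alpha_*}\mathcal S(1),$$
and Theorem 3 applies.

In (b), the stated condition says that $X_t\to0$ in probability. It gives the limit $V$ by Theorem 3. Conversely, suppose the one-dimensional limit is standard normal. Then $X_t$ is tight and (1) holds for each subsequential limit. Since $V(1)$ is already standard normal, the independent integral in (1) vanishes at $u=1$. This forces $X$ to be a deterministic drift, and then zero. So $X_t\to0$ in probability. ∎

**Remark.** Sections 6 and 7 do not use (3). Theorem 3 and Corollary 4 therefore also hold for $Z$, the number of busy servers in an infinite-server queue, for any positive pair $(\xi,\eta)$ with $\xi$ nonconstant and arbitrary dependence between interarrival and service times.

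## References

1. A. Iksanov, A. Marynych, V. Vatutin, Weak convergence of finite-dimensional distributions of the number of empty boxes in the Bernoulli sieve. *Theory Probab. Appl.* 59 (2015). Numbering follows arXiv:1304.4469.
2. A. Gnedin, The Bernoulli sieve. *Bernoulli* 10 (2004), 79–96.
3. A. Gnedin, A. Iksanov, P. Negadajlov, U. Rösler, The Bernoulli sieve revisited. *Ann. Appl. Probab.* 19 (2009), 1634–1655.
4. A. Gnedin, A. Iksanov, A. Marynych, The Bernoulli sieve: an overview. *DMTCS Proc.* AM (2010), 329–342.
5. A. Iksanov, On the number of empty boxes in the Bernoulli sieve I. *Stochastics* 85 (2013); arXiv:1104.2299.
6. A. Iksanov, On the number of empty boxes in the Bernoulli sieve II. *Stochastic Process. Appl.* 122 (2012); arXiv:1110.3713.
7. A. Iksanov, A. Marynych, M. Meiners, Asymptotics of random processes with immigration I: scaling limits. *Bernoulli* 23 (2017); arXiv:1405.0671.
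8. A. Iksanov, W. Jedidi, F. Bouzeffour, Functional limit theorems for the number of busy servers in a $G/G/\infty$ queue. *J. Appl. Probab.* 55 (2018); arXiv:1610.08662.
9. A. Marynych, G. Verovkin, A functional limit theorem for random processes with immigration in the case of heavy tails. *Mod. Stoch. Theory Appl.* 4 (2017), 93–108.
10. Z. Kabluchko, A. Marynych, Renewal shot noise processes in the case of slowly varying tails. arXiv:1605.02659.
11. K. Uchiyama, A renewal theorem for relatively stable variables. *Bull. London Math. Soc.* 52 (2020); arXiv:1911.10889.
12. K. B. Erickson, Strong renewal theorems with infinite mean. *Trans. Amer. Math. Soc.* 151 (1970), 263–291.
13. D. A. Darling, M. Kac, On occupation times for Markoff processes. *Trans. Amer. Math. Soc.* 84 (1957), 444–458.
14. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.
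15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
16. B. V. Gnedenko, A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*. Addison-Wesley, 1954.
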